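\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\ps}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\seq}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ma}{\mathsf{MA}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\zfc}{\mathsf{ZFC}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{assumption}[definition]{Assumption}

\begin{document}

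\title[Suslin Trees Without Free Suslin Trees]{A Forcing Axiom for Preserving a Lindel{\"o}f Property: Suslin Trees Without Free Suslin Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Suslin tree is free if every finite product of its cones over distinct nodes of one level is Suslin. We show that the existence of a Suslin tree does not imply the existence of a free one, answering a question of Shelah and Zapletal. In fact it is consistent that there is a Suslin tree while the product of any two Suslin trees collapses $\om_1$. More generally, for each $n\geq 1$ there can be an $n$-free Suslin tree while the product of any $n+1$ Suslin trees collapses $\om_1$. These statements follow from a forcing axiom for posets which keep a certain space locally hereditarily Lindel{\"o}f. No large cardinals are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

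The square of a Suslin tree never has the countable chain condition (c.c.c.), because the places where pairs leave the diagonal form an uncountable antichain. A \emph{free} Suslin tree is one for which the diagonal is the only obstacle: the cones over finitely many distinct nodes of one level always have a Suslin product. If this holds for up to $n$ nodes, the tree is \emph{$n$-free}.

Free trees are hard to avoid. They exist under $\diamondsuit$ (see \cite{AS85}). They also appear inside trees that are far from free, since a strongly homogeneous Suslin tree has a free factor (\cite{Larson}, \cite{SF}). Shelah and Zapletal (\cite{SZ}) raised the question of whether the existence of a Suslin tree implies the existence of a free Suslin tree. To the best of our knowledge it has remained open.

The natural attempt at a negative answer has two parts:
\begin{enumerate}
    \item fix a Suslin tree $T$ which is not free, and preserve it through an iteration;
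    \item along the way, specialize every Suslin tree that can be specialized without harming $T$.
\end{enumerate}
The preservation theorems needed for this are known (\cite{AS93}, \cite{Miyamoto}). The difficulty is that a tree to which $T$ adds a branch cannot be specialized without harming $T$. Such a tree may be free although $T$ is not, and the iteration itself may create new ones. In particular, by the factorization just mentioned, the models built around a coherent tree (\cite{Larson}, \cite{Todorcevic}) contain free trees.

The closest earlier work is by Abraham and Shelah (\cite{AS85}). They obtained a model whose Suslin trees all come from the derived trees of one fixed tree, but that tree is free. Trees which are $n$-free and not $(n+1)$-free were constructed by Scharfenberger-Fabian (\cite{SF}), and Krueger (\cite{Krueger}) showed how to force a given free tree to become one. These results concern the freeness of a particular tree, whereas the question concerns all the Suslin trees of a model.\\

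Our construction can be stated in the framework of Gilton (\cite{Gilton}). He fixes a space $X$ with a property $\Phi$ such as the Lindel{\"o}f property, and forces an axiom $\pfa_\Phi(X)$ for the posets which preserve $\Phi$ of $X$. Being Suslin is a covering property of this kind. We color the $(n+1)$-element subsets of the levels of a tree $T$ and let $X$ consist of \emph{all} finite tuples from the levels of $T$. A neighborhood of a tuple consists of its extensions with the same colors. The coloring prevents $T$ from being $(n+1)$-free in any extension with the same $\om_1$. At the same time, as long as $X$ stays locally hereditarily Lindel{\"o}f, every tuple on a suitable level is generic over a countable model for one of these neighborhoods. This lets us identify all the trees that survive the iteration, including the ones it creates.

\begin{theorem}\label{theorem:main}
Let $n\geq 1$. Assume $\diamondsuit$, and let $\ka$ be a regular cardinal with $\ka^{\aleph_1}=\ka$. Then there is a c.c.c.\ extension in which $2^{\aleph_0}=\ka$ and there is a tree $T$ such that:
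\begin{enumerate}
    \item $T$ is an $n$-free Suslin tree;
    \item every generic extension by a Suslin tree is generated by a nonempty finite set of cofinal branches of $T$;
    \item the product of any $n+1$ Suslin trees collapses $\om_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\zfc$ is consistent, then so is the statement that there is a Suslin tree but no free Suslin tree. For each $n\geq 1$, so is the statement that there is an $n$-free Suslin tree but no $(n+1)$-free Suslin tree.
\end{corollary}

Only the c.c.c.\ part of Gilton's axiom is needed, so an ordinary finite support iteration replaces his iteration with side conditions and its supercompact cardinal. The use of specializing posets in Lemma \ref{lemma:specialize} is the method of \cite{AS85} and \cite{AS93}. The argument of Proposition \ref{prop:support} adapts the analysis of the derived trees of a free tree in \cite{AS85}. The new ingredient is the colored tree, which is far from free and still admits such an analysis.

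Section \ref{Section:background} collects standard facts about trees. Section \ref{Section:tree} constructs the colored tree. Section \ref{Section:axiom} defines the space and the forcing axiom and proves the axiom consistent. Section \ref{Section:consequences} determines the Suslin trees under the axiom and completes the proof. Section \ref{Section:questions} contains an application to Suslin lines and some questions.

\section{Background Definitions}\label{Section:background}

For a tree $U$, we write $U_\al$ for its $\al$th level and $u\res\al$ for the predecessor of $u$ on that level. If $x$ is a set or a sequence of nodes on one level, then $x\res\al$ is obtained by restricting each of them. The \emph{cone} over $u$ is $\{v:v\geq u\}$. If $d$ is a cofinal branch, then $d(\al)$ is its node on level $\al$. In forcing with a tree, higher nodes are stronger, and a set of nodes is \emph{open} if it is closed upward.

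\begin{definition}
A \emph{Suslin tree} is a tree of height $\om_1$ with no uncountable chains or antichains in which every node has extensions on all higher levels.

A \emph{derived tree} of $U$ of dimension $k\geq 1$ is given by distinct nodes $u_1,\dots,u_k$ on one level. It consists of the tuples $(v_1,\dots,v_k)$ of nodes on a common level with $v_i\geq u_i$, ordered coordinatewise. A Suslin tree is \emph{$n$-free} if its derived trees of dimension at most $n$ are Suslin. It is \emph{free} if it is $n$-free for all $n$.
\end{definition}

A derived tree is dense in the product of the corresponding cones, so the two are equivalent as posets.

\begin{fact}\label{fact:suslin}
Let $U$ be a Suslin tree.
\begin{enumerate}
    \item Every dense open subset of $U$ contains all sufficiently high levels. Hence every cofinal branch of $U$ in an outer model is generic.
    \item Every uncountable downward closed subset of $U$ contains a cone.
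\end{enumerate}
\end{fact}
\begin{proof}
For (1), take a maximal antichain inside the dense open set. It is countable, and every node on a level above all its members extends one of them. For (2), if the set contains no cone, then its complement is dense and open, so the set is countable by (1).
\end{proof}

We also use two standard results, for which see \cite{Jech}. The first is that a product $\ps\times\Q$ is c.c.c.\ if and only if $\ps$ is c.c.c.\ and forces that $\Q$ is c.c.c. The second is the following theorem.

\begin{fact}[Baumgartner, Malitz, Reinhardt \cite{BMR}]\label{fact:BMR}
For a tree $U$, let $\Q_U$ be the poset of finite partial functions from $U$ to $\om$ which give different values to distinct comparable nodes, ordered by extension. If $U$ has no uncountable chain, then $\Q_U$ is c.c.c.
\end{fact}

Finally, we recall the notion of preservation from \cite{Gilton}. If $X$ is a space with a property $\Phi$, a poset \emph{preserves $\Phi$ of $X$} if it forces that $X$ has $\Phi$ in the topology generated by the ground model open sets.

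\begin{definition}
The axiom $\ma_\Phi(X)$ states that $X$ has $\Phi$, and that whenever $\Q$ is a c.c.c.\ poset preserving $\Phi$ of $X$ and $\langle D_\al:\al<\om_1\rangle$ are dense subsets of $\Q$, some filter on $\Q$ meets every $D_\al$.
\end{definition}

Replacing ``c.c.c.'' by ``proper'' gives Gilton's $\pfa_\Phi(X)$.

\section{The Colored Tree}\label{Section:tree}

Fix $n\geq 1$ for the rest of the paper.

\begin{definition}\label{def:colored}
A \emph{colored tree} is a pair $(T,c)$ as follows. $T$ is a tree of height at most $\om_1$ with a single root and countable levels. The function $c$ assigns a natural number to each set $x$ of at most $n+1$ nodes on a common level, with $c(x)=0$ whenever $|x|\leq n$. Moreover:
\begin{enumerate}
    \item[(C1)] If $x\seq T_\be$, $|x|\leq n+1$ and $\al<\be$, then $c(x\res\al)\leq c(x)$.
    \item[(C2)] If $\de$ is a limit, $x\seq T_\de$ and $|x|\leq n+1$, then there is $\al<\de$ with $|x\res\al|=|x|$ and $c(x\res\al)=c(x)$.
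    \item[(C3)] Suppose that $\al<\be$ are below the height of $T$, that $s\in T_\al$, and that $F\seq T_\be$ is finite. Suppose that $k:[F]^n\to\om$ satisfies
    $$
    k(a)\geq c\big((a\res\al)\cup\{s\}\big)\quad\text{for all }a\in[F]^n.
    $$
    Then there is $t\in T_\be\setminus F$ above $s$ with $c(a\cup\{t\})=k(a)$ for all $a\in[F]^n$.
\end{enumerate}
\end{definition}

When equality holds throughout the display in (C3), we call the resulting $t$ a \emph{minimal extension of $s$ over $F$}.

\begin{definition}
A \emph{tuple} is an injective sequence $\bar s=\langle s_i:i\in I\rangle$ of nodes on a common level, where $I\seq\om$ is finite and nonempty. For $J\seq I$ we write $\bar s_J$ for $\langle s_i:i\in J\rangle$.

We let $T(\bar s)$ be the set of tuples $\bar t$ with domain $I$ such that $t_i\geq s_i$ for all $i\in I$ and
$$
c(\{t_i:i\in a\})=c(\{s_i:i\in a\})\quad\text{for all }a\in[I]^{n+1}.
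$$
It is ordered coordinatewise.
\end{definition}

By (C1), if $\bar t\in T(\bar s)$, then so is $\bar t\res\al$ for every $\al$ between the levels of $\bar s$ and $\bar t$. Thus $T(\bar s)$ is a tree with root $\bar s$, and its cone over $\bar t$ is $T(\bar t)$. We number its levels by the corresponding levels of $T$. If $|I|\leq n$, there are no colors to preserve, and $T(\bar s)$ is the derived tree given by $\bar s$. By (C1) and (C2), every tuple $\bar t$ on a limit level $\de$ belongs to $T(\bar t\res\al)$ for all sufficiently large $\al<\de$.

The next lemma says that partial extensions of a tuple can be completed, and that finitely many of them have a common completion.

\begin{lemma}\label{lemma:complete}
Let $\bar s$ be a tuple on level $\al$ with domain $I$, let $\be>\al$ be below the height of $T$, and let $J\seq I$. Let $\mathcal A$ be a finite set of members of $T(\bar s_J)$ on level $\be$; if $J=\es$, let $\mathcal A=\{\es\}$. Then there is a sequence $\bar r=\langle r_i:i\in I\setminus J\rangle$ from $T_\be$ such that $\bar t\cup\bar r\in T(\bar s)$ for every $\bar t\in\mathcal A$.
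\end{lemma}
\begin{proof}
Choose the $r_i$ one at a time. Let $r_i$ be a minimal extension of $s_i$ over the set consisting of all entries of members of $\mathcal A$ and all $r_j$ chosen earlier.

Fix $\bar t\in\mathcal A$ and put $\bar z=\bar t\cup\bar r$. Its entries are distinct because they lie above distinct nodes. Let $a\in[I]^{n+1}$. If $a\seq J$, then $\{z_j:j\in a\}$ has the right color since $\bar t\in T(\bar s_J)$. Otherwise let $i$ be the member of $a\setminus J$ that was treated last. The nodes $z_j$ for $j\in a\setminus\{i\}$ form an $n$-element subset of the set over which $r_i$ is minimal, and they restrict to the corresponding $s_j$. Hence $c(\{z_j:j\in a\})=c(\{s_j:j\in a\})$.
\end{proof}

In particular, every node of $T(\bar s)$ has extensions on all higher levels. It also has two incomparable extensions: use (C3) to extend one coordinate in two ways, and complete each.

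\begin{proposition}\label{prop:construction}
Assume $\diamondsuit$. There is a colored tree $(T,c)$ of height $\om_1$ such that $T(\bar s)$ is Suslin for every tuple $\bar s$.
\end{proposition}
\begin{proof}
We arrange that $T_\al\seq\{\al\}\times\om$. By $\diamondsuit$, fix $\langle D_\de:\de<\om_1\rangle$ such that for every set $A$ of finite sequences from $\om_1\times\om$, indexed by finite subsets of $\om$, there are stationarily many $\de$ for which $D_\de$ is the set of members of $A$ with entries in $\de\times\om$. We build the levels by recursion, starting with a root, so that each initial part is a colored tree.\\

\emph{Successor levels.} We add the nodes of $T_{\al+1}$ in $\om$ steps. A \emph{request} is a triple $(s,F,k)$ as in (C3), where $s\in T_\al$ and $F$ consists of nodes already added. At each step we take one request and add a new node $t$ above $s$. For each $n$-element set $a$ of previously added nodes, we let $c(a\cup\{t\})$ be $k(a)$ if $a\seq F$, and $c((a\res\al)\cup\{s\})$ otherwise. By bookkeeping, every request is eventually taken. This gives (C1), and it gives (C3) for the pair of levels $\al<\al+1$.

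Now let $(s,F,k)$ be as in (C3) with $F\seq T_{\al+1}$ and $s\in T_\ga$, where $\ga<\al$. Let $s'\in T_\al$ be a minimal extension of $s$ over $F\res\al$. For $a\in[F]^n$, the color $c((a\res\al)\cup\{s'\})$ is $0$ if $|a\res\al|<n$, and it is $c((a\res\ga)\cup\{s\})$ otherwise. In both cases it is at most $k(a)$. So $(s',F,k)$ is a request, and the node added for it is as required.\\

\emph{Limit levels.} Suppose that the levels below a limit $\de$ have been built. Let $\mathbb A$ be the countable set of tuples on these levels. Say that $\bar t$ is stronger than $\bar r$ if $\dom(\bar r)\seq\dom(\bar t)$ and $\bar t_{\dom(\bar r)}\in T(\bar r)$. The following countably many sets are dense in $\mathbb A$.
\begin{enumerate}
    \item[(a)] For $\al<\de$ and $i<\om$: the set of $\bar t$ of level above $\al$ with $i\in\dom(\bar t)$.

    Indeed, Lemma \ref{lemma:complete} raises the level, and (C3) supplies a new entry.

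    \item[(b)] For $\al<\de$, $s\in T_\al$, a finite $E\seq\om$ and $k:[E]^n\to\om$: the set of $\bar t$ of level above $\al$ with $E\seq\dom(\bar t)$ for which one of the following holds.
    \begin{itemize}
        \item $k(a)<c(\{t_i\res\al:i\in a\}\cup\{s\})$ for some $a\in[E]^n$.
        \item There is $j\in\dom(\bar t)\setminus E$ with $t_j>s$ and $c(\{t_i:i\in a\}\cup\{t_j\})=k(a)$ for all $a\in[E]^n$.
    \end{itemize}

    To see this, first use (a). If the first alternative fails, apply (C3) to the set of all entries of $\bar t$, using $k$ where it is defined and the least permitted colors elsewhere. Add the resulting node under a new index.

    \item[(c)] For a tuple $\bar s$ such that $D_\de$ is a maximal antichain in the part of $T(\bar s)$ built so far, and an injection $f:\dom(\bar s)\to\om$: the set of $\bar t$ of level above that of $\bar s$, with $\operatorname{ran}(f)\seq\dom(\bar t)$, such that $\bar t\circ f$ either is not in $T(\bar s)$ or extends a member of $D_\de$ in $T(\bar s)$.

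    Again use (a) first. If $\bar t\circ f\in T(\bar s)$, extend it within $T(\bar s)$ to a higher node above a member of $D_\de$. Then extend the other entries of $\bar t$ by Lemma \ref{lemma:complete}.
\end{enumerate}

Take a filter on $\mathbb A$ meeting all these sets. By (a), each $i<\om$ determines a branch cofinal in $\de$, and distinct indices determine distinct branches. Put one node $b_i$ on top of the $i$th branch, and let $T_\de=\{b_i:i<\om\}$. For $a\in[\om]^{n+1}$, let $c(\{b_i:i\in a\})$ be $c(\{t_i:i\in a\})$, where $\bar t$ is any member of the filter whose domain contains $a$. This does not depend on $\bar t$. Then (C1) and (C2) hold, and (b) gives (C3). By (c) we also have:
\begin{enumerate}
    \item[$(\dagger)$] if $D_\de$ is a maximal antichain in the part of $T(\bar s)$ below level $\de$, then every node of $T(\bar s)$ on level $\de$ extends a member of $D_\de$.
\end{enumerate}

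This completes the construction. Let $A$ be a maximal antichain of some $T(\bar s)$. For club many $\de$, the part of $A$ below level $\de$ is a maximal antichain in the part of $T(\bar s)$ below level $\de$. For one such $\de$ it equals $D_\de$. By $(\dagger)$ we get $A=D_\de$, so $A$ is countable. Since every node of $T(\bar s)$ has incomparable extensions, an uncountable chain would yield an uncountable antichain. Hence $T(\bar s)$ is Suslin.
\end{proof}

\section{The Consistency of $\ma_\Phi(X)$}\label{Section:axiom}

Let $(T,c)$ be a colored tree of height $\om_1$. Let $X$ be the set of all its tuples, with the topology whose basic open sets are the sets $T(\bar s)$. Let $\Phi$ be the property that every point has a hereditarily Lindel{\"o}f neighborhood. (The space is $T_0$ but not $T_1$; separation plays no role here.)

\begin{lemma}\label{lemma:translation}
$X$ has $\Phi$ if and only if every $T(\bar s)$ is Suslin. If $X$ has $\Phi$, then a poset $\Q$ is c.c.c.\ and preserves $\Phi$ of $X$ if and only if $\Q\times T(\bar s)$ is c.c.c.\ for every $\bar s$.
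\end{lemma}
\begin{proof}
$T(\bar s)$ is the smallest neighborhood of $\bar s$, and an antichain in it is a discrete subspace. So $\Phi$ implies that the antichains of each $T(\bar s)$ are countable, and then $T(\bar s)$ is Suslin as above. Conversely, suppose that $T(\bar s)$ is Suslin and $Y\seq T(\bar s)$. Then $Y$ has only countably many minimal elements, and any open sets covering these cover $Y$.

Definition \ref{def:colored} and the sets $T(\bar s)$ are absolute to extensions with the same $\om_1$, and these sets remain a base. So the second assertion follows from the first and the criterion for products in Section \ref{Section:background}.
\end{proof}

We need the following well-known preservation lemma.

\begin{lemma}\label{lemma:iteration}
Suppose that $X$ has $\Phi$. Let $\langle\ps_\be,\dot\Q_\be\rangle$ be a finite support iteration in which each $\dot\Q_\be$ is forced to be c.c.c.\ and to preserve $\Phi$ of $X$. Then each $\ps_\be$ is c.c.c.\ and preserves $\Phi$ of $X$.
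\end{lemma}
\begin{proof}
We show by induction on $\be$ that $\ps_\be\times S$ is c.c.c.\ for each $S=T(\bar s)$. At a successor step, $\ps_{\be+1}\times S$ is equivalent to $\ps_\be\ast(\dot\Q_\be\times\check S)$. This is c.c.c.\ by the induction hypothesis and Lemma \ref{lemma:translation} applied in the extension by $\ps_\be$.

Let $\be$ be a limit, and let $(p_\xi,\bar t_\xi)\in\ps_\be\times S$ for $\xi<\om_1$. We may assume that the supports of the $p_\xi$ form a $\Delta$-system whose root lies below some $\ga<\be$. By induction there are $\xi\neq\eta$ such that $(p_\xi\res\ga,\bar t_\xi)$ and $(p_\eta\res\ga,\bar t_\eta)$ have a common extension. The supports of $p_\xi$ and $p_\eta$ are disjoint from $\ga$ onward. Adding both tails to this common extension shows that $(p_\xi,\bar t_\xi)$ and $(p_\eta,\bar t_\eta)$ are compatible.
\end{proof}

\begin{proposition}\label{prop:axiom}
Suppose that $X$ has $\Phi$, and let $\ka$ be regular with $\ka^{\aleph_1}=\ka$. Then some c.c.c.\ poset forces $\ma_\Phi(X)$ and $2^{\aleph_0}=\ka$.
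\end{proposition}
\begin{proof}
Iterate with finite support for $\ka$ steps. Since $\ka^{\aleph_1}=\ka$, the usual bookkeeping lists, cofinally often, every poset on a subset of $\om_1$ that appears during the iteration. Force with the listed poset if at that stage it is c.c.c.\ and preserves $\Phi$ of $X$, and force trivially otherwise. By Lemma \ref{lemma:iteration}, the iteration is c.c.c.\ and preserves $\Phi$ of $X$. It has a dense subset of size $\ka$, and Cohen forcing is used cofinally often, so it forces $2^{\aleph_0}=\ka$.

In the final model, let $\Q$ be c.c.c.\ and preserve $\Phi$ of $X$, and let $D_\al\seq\Q$ be dense for $\al<\om_1$. Choose $\Q'\seq\Q$ of size at most $\aleph_1$ such that each $D_\al\cap\Q'$ is dense in $\Q'$ and any two members of $\Q'$ compatible in $\Q$ are compatible in $\Q'$. Then every $\Q'\times T(\bar s)$ is c.c.c.

A copy of $\Q'$ on a subset of $\om_1$, together with the copies of the sets $D_\al\cap\Q'$, belongs to an intermediate model. The products are c.c.c.\ in that model and in all later ones, since an uncountable antichain would persist to the final model. By Lemma \ref{lemma:translation}, we force with this copy at a later stage. The generic filter yields a filter on $\Q$ meeting every $D_\al$.
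\end{proof}

\section{Suslin Trees under $\ma_\Phi(X)$}\label{Section:consequences}

\begin{assumption}\label{assumption}
Throughout this section, $(T,c)$ is a colored tree of height $\om_1$, and every $T(\bar s)$ is Suslin.
\end{assumption}

\subsection{The Trees That Survive}

The axiom is used only in the next lemma.

\begin{lemma}\label{lemma:specialize}
Assume $\ma_\Phi(X)$, and let $U$ be a Suslin tree. Then for some tuple $\bar s$, the tree $T(\bar s)$ forces that $U$ has a cofinal branch.
\end{lemma}
\begin{proof}
Suppose not. Every cone of a tree $T(\bar s)$ is again of this form, so every $T(\bar s)$ forces that $U$ has no uncountable chain. The definition of $\Q_U$ is absolute. Hence, by Fact \ref{fact:BMR} in the extension, $T(\bar s)$ forces that $\Q_U$ is c.c.c. So $\Q_U\times T(\bar s)$ is c.c.c.\ for every $\bar s$.

By Lemma \ref{lemma:translation}, the axiom applies to $\Q_U$. For each $u\in U$, the conditions defined at $u$ are dense. A filter meeting these $\aleph_1$ many sets partitions $U$ into countably many antichains. This is impossible, since $U$ is Suslin.
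\end{proof}

We now show that a branch added by some $T(\bar s)$ remembers all the coordinates on which it depends.

\begin{proposition}\label{prop:support}
Let $U$ be a Suslin tree, and suppose that some $T(\bar s)$ forces that $U$ has a cofinal branch. Then there are a node $u\in U$ and a tuple $\bar s$ with the following property: for every generic branch $d$ of $U$ containing $u$, there is a cofinal branch $e$ of $T(\bar s)$ with $V[d]=V[e]$.
\end{proposition}
\begin{proof}
Among the tuples $\bar s$ such that $T(\bar s)$ forces that $U$ has a cofinal branch, choose one whose domain $I$ has the least possible size. Let $S=T(\bar s)$, and let $\dot b$ be an $S$-name for a cofinal branch of $U$.

Say that a level $\be$ of $S$ is \emph{late for $\ga$} if every node of $S_\be$ decides $\dot b(\ga)$. By Fact \ref{fact:suslin}(1), for each $\ga<\om_1$ all sufficiently high levels are late for $\ga$.

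Fix a large regular $\theta$. Let $C$ be the set of ordinals $M\cap\om_1$, where $M\prec H(\theta)$ is countable and contains $T$, $c$, $U$, $\bar s$ and $\dot b$. This set is unbounded in $\om_1$. If $\de\in C$, then by elementarity each $\ga<\de$ has a late level below $\de$. So each $\bar t\in S_\de$ decides $\dot b(\ga)$ for all $\ga<\de$. Let $\pi_\de(\bar t)$ be the sequence of these values.\\

\textbf{Claim 1:} For each $\de\in C$, the map $\pi_\de$ is injective on $S_\de$.\\

\emph{Proof of Claim 1:} Let $M$ witness that $\de\in C$. Suppose that $\bar t,\bar t'\in S_\de$ are distinct and $\pi_\de(\bar t)=\pi_\de(\bar t')$. Put
$$
K=\{i\in I:t_i=t'_i\},
$$
a proper subset of $I$. We will show that, below a suitable condition, $\dot b$ depends only on the coordinates in $K$.

Let $\bar w$ consist of $\bar t$ together with the nodes $t'_i$ for $i\in I\setminus K$, the latter listed under new indices. If $i\neq j$, then $t_i\neq t'_j$, because these nodes lie above $s_i$ and $s_j$. Hence $\bar w$ is a tuple. For a tuple $\bar z$ with the same domain as $\bar w$, let $\bar z^0$ and $\bar z^1$ be the two tuples with domain $I$ which are read from $\bar z$ in the way that $\bar t$ and $\bar t'$ are read from $\bar w$. They share their entries on $K$.

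By (C1) and (C2), choose $\al_0<\de$, at least the level of $\bar s$, such that $\bar w\res\al_0$ is a tuple and $\bar w$ belongs to $W:=T(\bar w\res\al_0)$. If $\bar z\in W$, then $\bar z^0$ and $\bar z^1$ belong to $S$. Let $O$ be the set of $\bar z\in W$ such that, for some $\ga$, the conditions $\bar z^0$ and $\bar z^1$ force different values for $\dot b(\ga)$. This is an open subset of $W$. Both $W$ and $O$ belong to $M$, since the levels of $T$ below $\de$ are subsets of $M$.

By Assumption \ref{assumption}, $W$ is Suslin. By Fact \ref{fact:suslin}(1) and elementarity, there is $\al$ with $\al_0\leq\al<\de$ such that every node of $W$ on level $\al$ either is in $O$ or has no extension in $O$. If $\bar w\res\al$ were in $O$, then by elementarity some $\ga<\de$ would witness this, contrary to $\pi_\de(\bar t)=\pi_\de(\bar t')$. Therefore
$$
T(\bar w\res\al)\cap O=\es.
$$

Let $R=T(\bar t\res\al)$, which is a cone of $S$. We check the following.
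\begin{enumerate}
    \item[$(*)$] If $\be>\al$ is late for $\ga$, and $\bar r,\bar r'\in R_\be$ agree on $K$, then $\bar r$ and $\bar r'$ force the same value for $\dot b(\ga)$.
\end{enumerate}
Apply Lemma \ref{lemma:complete} to the tuple $\bar w\res\al$, with $J=I$ and $\mathcal A=\{\bar r,\bar r'\}$. This gives $\bar y,\bar z\in T(\bar w\res\al)$ on level $\be$ with $\bar y^0=\bar r$ and $\bar z^0=\bar r'$ which have the same entries at the new indices. As $\bar r$ and $\bar r'$ agree on $K$, we have $\bar y^1=\bar z^1$. This tuple lies in $S_\be$, so it decides $\dot b(\ga)$. Neither $\bar y$ nor $\bar z$ is in $O$, so its decision agrees with those of both $\bar r$ and $\bar r'$. This proves $(*)$.

If $K=\es$, then by $(*)$ the condition $\bar t\res\al$ decides $\dot b(\ga)$ for every $\ga<\om_1$. Then $U$ has a cofinal branch in $V$, which is impossible.

So $K\neq\es$. Let $g$ be any generic branch of $T((\bar t\res\al)_K)$. Given $\ga<\om_1$, take $\be>\al$ which is late for $\ga$. By Lemma \ref{lemma:complete}, there is $\bar r\in R_\be$ with $\bar r_K=g(\be)$. Let $u_\ga$ be the value that $\bar r$ forces for $\dot b(\ga)$.

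By $(*)$, $u_\ga$ does not depend on the choice of $\bar r$. It does not depend on $\be$ either, since a tuple chosen on a higher late level restricts to a permissible choice on a lower one. Any two of the nodes $u_\ga$ can thus be obtained from a single $\bar r$, so they are comparable. Hence $\{u_\ga:\ga<\om_1\}$ is a cofinal branch of $U$ in $V[g]$. Since $|K|<|I|$, this contradicts the choice of $\bar s$. \hfill$\blacksquare$(Claim 1)\\

Let $U'$ be the set of nodes of $U$ which some condition in $S$ forces into $\dot b$. It is uncountable and downward closed. By Fact \ref{fact:suslin}(2), it contains the cone over some $u$. Let $d$ be a generic branch of $U$ containing $u$, so that $d\seq U'$.\\

\textbf{Claim 2:} There is a cofinal branch $e$ of $S$ with $V[d]=V[e]$.\\

\emph{Proof of Claim 2:} Let $\de\in C$. Some $\bar r\in S$, which we may take to have level at least $\de$, forces that $d(\de)\in\dot b$. Then
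$$
\pi_\de(\bar r\res\de)=\langle d(\ga):\ga<\de\rangle.
$$
By Claim 1, there is exactly one node $e_\de\in S_\de$ with this value of $\pi_\de$. If $\de<\de'$ are in $C$, uniqueness gives $e_{\de'}\res\de=e_\de$. So the nodes $e_\de$ determine a cofinal branch $e$ of $S$ in $V[d]$. By Fact \ref{fact:suslin}(1), $e$ is generic over $V$, and it interprets $\dot b$ as $d$. Thus $d\in V[e]$. \hfill$\blacksquare$(Claim 2)\\

This completes the proof of the proposition.
\end{proof}

\subsection{Putting It All Together}

\begin{theorem}\label{theorem:axiom}
Under Assumption \ref{assumption} and $\ma_\Phi(X)$, the tree $T$ satisfies (1), (2) and (3) of Theorem \ref{theorem:main}.
\end{theorem}
\begin{proof}
The tree $T$ and its derived trees of dimension at most $n$ are of the form $T(\bar s)$. This gives (1).

For (2), let $U$ be a Suslin tree and $v\in U$. The nodes comparable with $v$ form a Suslin tree. Apply Lemma \ref{lemma:specialize} and Proposition \ref{prop:support} to it. We obtain a node of $U$, which we may take above $v$, forcing that the extension is generated by a cofinal branch of some $T(\bar s)$. Such a branch amounts to a nonempty finite sequence of cofinal branches of $T$. Since $v$ was arbitrary, (2) follows.

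For (3), let $U^0,\dots,U^n$ be Suslin trees, not necessarily distinct. By (2), fix a $U^i$-name $\dot b_i$ for a cofinal branch of $T$, for each $i\leq n$. In the extension by $U^0\times\dots\times U^n$, define
$$
h(\al)=c(\{b_i(\al):i\leq n\})\qquad(\al<\om_1^V).
$$
By (C1), $h$ is nondecreasing. We show that it is unbounded in $\om$.

Fix $k<\om$ and a condition $(u_0,\dots,u_n)$. For each $i$, the set of nodes of $T$ which some extension of $u_i$ forces into $\dot b_i$ is uncountable and downward closed. By Fact \ref{fact:suslin}(2), it contains the cone over some node $s_i$. By extending, we may assume that all $s_i$ lie on one level $\al$.

Using (C3), choose distinct $t_0,\dots,t_{n-1}\in T_{\al+1}$ with $t_i>s_i$. Use (C3) once more to choose $t_n\in T_{\al+1}$ above $s_n$ with $c(\{t_0,\dots,t_n\})\geq k$. For each $i$ there is $u'_i\geq u_i$ forcing $t_i\in\dot b_i$. Then $(u'_0,\dots,u'_n)$ forces $h(\al+1)\geq k$.

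So $h$ is a nondecreasing unbounded function from $\om_1^V$ to $\om$. The ordinals $\min\{\al:h(\al)\geq k\}$, for $k<\om$, are therefore cofinal in $\om_1^V$, and $\om_1$ is collapsed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} and Corollary \ref{cor:main}]
Take $(T,c)$ from Proposition \ref{prop:construction}. By Lemma \ref{lemma:translation}, $X$ has $\Phi$. Force $\ma_\Phi(X)$ and $2^{\aleph_0}=\ka$ by Proposition \ref{prop:axiom}. Assumption \ref{assumption} holds in the extension by Lemma \ref{lemma:translation}, so Theorem \ref{theorem:axiom} applies there.

For the corollary, start in $L$ with $\ka=\aleph_2$. Every Suslin tree has a level with at least $n+1$ nodes, and hence a derived tree of dimension $n+1$. As a poset, this derived tree is equivalent to a product of $n+1$ Suslin trees. By (3) it is not c.c.c. So in the extension $T$ is $n$-free, and no Suslin tree is $(n+1)$-free.
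\end{proof}

\section{Comments on Applications and Questions}\label{Section:questions}

Kurepa's theorem says that the square of a Suslin line is not c.c.c. The case $n=1$ shows that this can hold for the product of any two Suslin lines.

\begin{corollary}
It is consistent that there is a Suslin line and that no product of two Suslin lines is c.c.c.
\end{corollary}
\begin{proof}
Work in the model of Theorem \ref{theorem:main} for $n=1$. There is a Suslin line because there is a Suslin tree. Every Suslin line has a family of nonempty open sets which forms a Suslin tree under reverse inclusion, with incomparable members disjoint (see \cite{Jech}). Given two lines, the product of the associated trees has an uncountable antichain by (3). This is an uncountable family of pairwise disjoint open rectangles.
\end{proof}

A $2$-free Suslin tree has no two distinct nodes on one level with isomorphic cones. The same argument as in Claim 1 of Proposition \ref{prop:support} suggests that the trees $T(\bar s)$ are rigid in much the same way, so the following question seems to need a different structure on $T$.

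\begin{question}
Does the existence of a Suslin tree imply the existence of a rigid Suslin algebra?
\end{question}

Our iteration adds reals. Proposition \ref{prop:support} uses only Assumption \ref{assumption}, so a positive answer to the next question would follow from obtaining the conclusion of Lemma \ref{lemma:specialize} without adding reals. The methods of \cite{AS93} are a natural candidate.

\begin{question}
Are conclusions (1)--(3) of Theorem \ref{theorem:main} consistent with the Continuum Hypothesis?
\end{question}

Finally, our proof controls $T$ by keeping all the trees $T(\bar s)$ Suslin. We do not know whether these auxiliary trees can be dispensed with.

\begin{question}
Is it consistent that there is a Suslin tree, that the product of any two Suslin trees collapses $\om_1$, and that any two Suslin trees have forcing equivalent cones?
\end{question}

\begin{thebibliography}{99}

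\bibitem{AS85}
U. Abraham and S. Shelah. Isomorphism types of Aronszajn trees. {\it Israel J. Math.} {\bf 50} (1985) 75--113.

\bibitem{AS93}
U. Abraham and S. Shelah. A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$. {\it Ann. Pure Appl. Logic} {\bf 59} (1993) 1--32.

\bibitem{BMR}
J. Baumgartner, J. Malitz, and W. Reinhardt. Embedding trees in the rationals. {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 67} (1970) 1748--1753.

\bibitem{Gilton}
T. Gilton. Forcing axioms for proper posets preserving a topological property: consistency results. arXiv preprint, January 2025.

\bibitem{Jech}
T. Jech. {\it Set Theory}. Springer Monographs in Mathematics. Springer-Verlag, 2003.

\bibitem{Krueger}
J. Krueger. Suslin tree preservation and club isomorphisms. {\it J. Symbolic Logic}.

\bibitem{Larson}
P. Larson. An $\mathbb{S}_{\max}$ variation for one Souslin tree. {\it J. Symbolic Logic} {\bf 64} (1999) 81--98.

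\bibitem{Miyamoto}
T. Miyamoto. $\om_1$-Souslin trees under countable support iterations. {\it Fund. Math.} {\bf 142} (1993) 257--261.

\bibitem{SF}
G. Scharfenberger-Fabian. Optimal matrices of partitions and an application to Souslin trees. {\it Fund. Math.} {\bf 210} (2010) 111--131.

\bibitem{SZ}
S. Shelah and J. Zapletal. Canonical models for $\aleph_1$-combinatorics. {\it Ann. Pure Appl. Logic} {\bf 98} (1999) 217--259.

\bibitem{Todorcevic}
S. Todor{\v c}evi{\'c}. Forcing with a coherent Souslin tree. Preprint.

\end{thebibliography}

\end{document}
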